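\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{lm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Kobayashi completeness in $\C^2$]{On Kobayashi completeness near non-smooth boundary points in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit bounded pseudoconvex balanced domain in $\C^2$ which has a continuous Minkowski function and is not Kobayashi complete. This settles the case left open by Jarnicki and Pflug. We prove that a H\"older continuous Minkowski function does imply completeness in $\C^2$. Without the circular symmetry, a H\"older boundary of any order less than $1$ does not.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^n$ be a bounded domain and let $k_D$ be its Kobayashi distance. We call $D$ \emph{complete} if $(D,k_D)$ is a complete metric space. Complete domains are pseudoconvex, and one wants to know how much regularity is needed for the converse. This note deals with that problem in $\C^2$.

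A domain is \emph{balanced} if it has the form $\{h<1\}$, where $h\geq0$ and $h(\zeta z)=|\zeta|h(z)$ for $\zeta\in\C$. It is pseudoconvex if and only if the logarithm of its Minkowski function $h$ is plurisubharmonic. Such a domain can be complete only if $h$ is continuous (see \cite{b}). Jarnicki and Pflug \cite{j-p1} showed that continuity is not sufficient when $n\geq3$. They left the case $n=2$ open (see also \cite{j-p2}), and we know of no solution since. The answer is negative.

\begin{thr}\label{balanced}
Let $\lambda>1$ and
$$h(z_1,z_2)=\prod_{j=1}^\infty\max\left\{|z_2-(j!)^2z_1|,\ e^{-j^\lambda}|z_2|\right\}^{2^{-j}}.$$
Then $h$ is continuous, and $D=\{h<1\}$ is a bounded pseudoconvex balanced domain in $\C^2$ which is not complete. Moreover, for every $0<\theta<1/\lambda$ the modulus of continuity of $h$ on the unit sphere is $O\big(\exp(-(\log\frac1t)^\theta)\big)$.
\end{thr}

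Slightly more regularity changes the answer.

\begin{thr}\label{holder}
Let $D=\{h<1\}\subset\C^2$ be a bounded pseudoconvex balanced domain. If $h$ is H\"older continuous on the unit sphere, then $D$ is complete. More precisely, there are $c,C>0$ such that
$$k_D(0,p)\geq c\log\log\frac{e}{1-h(p)}-C\quad\hbox{ for } p\in D.$$
\end{thr}

\begin{crl}
Let $0<\theta\leq1$. Consider the bounded pseudoconvex balanced domains in $\C^2$ whose Minkowski function has, on the unit sphere, modulus of continuity $O\big(\exp(-c(\log\frac1t)^\theta)\big)$ for some $c>0$. All of them are complete if and only if $\theta=1$.
\end{crl}

In Section \ref{Example} we show that the symmetry is essential in Theorem \ref{holder}.

\begin{thr}\label{graph}
For every $0<\alpha<1$ there is a bounded pseudoconvex domain in $\C^2$ which is not complete and whose boundary is locally the graph of an $\alpha$-H\"older function.
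\end{thr}

Domains with H\"older boundary, and even with continuous boundary, are hyperconvex if they are bounded and pseudoconvex (see \cite{c}, \cite{w-y}, \cite{h}). So Theorem \ref{graph} marks a limit of those results. Apart from \cite{j-p1}, the closest earlier examples we know are Rosay's taut incomplete domain in $\C^3$ \cite{r} and Sibony's incomplete pseudoconvex domain in $\C^2$ (see \cite{j-p2}). The latter is smooth except at one boundary point, where, to our knowledge, no graph property is claimed. The use of a chain of analytic discs of finite total length goes back to these examples. For small values of the Kobayashi metric near the boundary compare also \cite{f-l}.

The use of monotonicity along a cone in Section \ref{Example} comes from the note of Pli\'s \cite{p} on regularization. There a Lipschitz boundary is used through a cone of translations which move the domain into itself. Moving a competitor gives a one-sided estimate for an envelope, and the mean value inequality supplies the other side. In particular, a subharmonic function which is monotone along a cone is continuous.

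Locally a balanced domain has the form $\{\re w+\varphi(z)<0\}$, so a half-plane of translations is available. For Theorem \ref{holder} we use an envelope which measures the largest inscribed analytic tube. It satisfies a one-sided estimate, and mean values over circles compare this estimate with the Kobayashi metric. For Theorem \ref{balanced} we make the translations at the bottom of narrow wells of $\varphi$, where they are very short in the Kobayashi distance. For Theorem \ref{graph} we replace $\re w$ by $\re w^\beta$. This subharmonic function is monotone along a thin cone, but its H\"older exponent $\beta$ is close to $1/2$, and this makes the wells much deeper.

\section{Proofs}

We write $\Delta(a,r)$ for an open disc in $\C$ and put $\Delta=\Delta(0,1)$. The positive constants $c,C$ may change from line to line. Both examples rest on the following Lemma.

\begin{lm}\label{chain}
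Let $\Omega\subset\C^2$ be a domain. Let $a_j$, $s_j$, $R_j$, $d_j$ be positive numbers such that, for large $j$, the sequences $(a_j)$ and $(s_j)$ decrease and
$$\Delta(0,R_j)\times\{-s_j\}\subset\Omega,\qquad \{a_j\}\times\Delta(0,d_j)\subset\Omega.$$
If $\sum_j(a_j/R_j+s_{j-1}/d_j)<\infty$, then the points $p_j=(a_j,-s_j)$, for large $j$, form a Cauchy sequence for $k_\Omega$.
\end{lm}

\textit{Proof:} Two points of modulus at most $\rho\leq1/2$ are at Poincar\'e distance at most $3\rho$ in $\Delta$. Put $q_j=(a_{j+1},-s_j)$. For large $j$ the points $p_j,q_j$ lie in the $j$-th disc of the first family, and $q_j,p_{j+1}$ lie in the $(j+1)$-st disc of the second one. Hence
$$k_\Omega(p_j,p_{j+1})\leq 3a_j/R_j+3s_j/d_{j+1}.\quad\Box$$

\medskip

\textit{Proof of Theorem \ref{balanced}:} Put $a_j=(j!)^{-2}$ and
$$N_j(z_1,z_2)=\max\{|z_2-z_1/a_j|,\ e^{-j^\lambda}|z_2|\}.$$
This is a norm, and $\frac13e^{-j^\lambda}\leq N_j\leq2/a_j$ on the unit sphere. Since $\log(1/a_j)\leq Cj^\lambda$, on the sphere the function $\log N_j$ is bounded in modulus by $Cj^\lambda$ and has Lipschitz constant at most $e^{Cj^\lambda}$. So the series $\log h=\sum2^{-j}\log N_j$ converges locally uniformly on $\C^2\setminus\{0\}$. Thus $h$ is continuous, homogeneous of degree $\sum2^{-j}=1$ and positive outside $0$, and $\log h$ is plurisubharmonic. Therefore $D$ is bounded, balanced and pseudoconvex.

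If $x,y$ lie on the sphere and $t=|x-y|$ is small, then
$$|\log h(x)-\log h(y)|\leq\sum_j2^{-j}\min\{Cj^\lambda,\ te^{Cj^\lambda}\}.$$
The terms with $e^{Cj^\lambda}\leq t^{-1/2}$ contribute at most $t^{1/2}$. The others have $j\geq c(\log\frac1t)^{1/\lambda}$ and contribute at most $C\exp(-c(\log\frac1t)^{1/\lambda})$. This gives the stated modulus of continuity.

Let $\Psi(z,w)=(ze^w,e^w)$. Then $\Omega=\Psi^{-1}(D)=\{\re w+\varphi(z)<0\}$, where
$$\varphi(z)=\log h(z,1)=\sum_{i=1}^\infty2^{-i}\log\max\{|1-z/a_i|,\ e^{-i^\lambda}\}.$$
Put $S(z)=\sum_i2^{-i}\log(1+|z|/a_i)$. We have
$$\varphi\leq S\quad\hbox{ and }\quad\varphi(a_j)\leq S(a_j)-2^{-j}j^\lambda.$$
Let $j\geq2$, $R_j=a_{j-1}=j^2a_j$ and $|z|\leq R_j$. Then $\log(1+|z|/a_i)$ is at most $4^{i+1-j}$ for $i<j$, and at most $\log2+2(i-j+1)\log i$ for $i\geq j$. Summing, we find a constant $A$ such that
$$S(z)\leq A2^{-j}\log j\quad\hbox{ for }|z|\leq R_j.$$
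Hence for large $j$ the discs of Lemma \ref{chain} lie in $\Omega$ if
$$s_j=2A\,2^{-j}\log j,\qquad d_j=2^{-j-1}j^\lambda.$$
Moreover $a_j/R_j=j^{-2}$ and $s_{j-1}/d_j\leq Cj^{-\lambda}\log j$, so the series in the Lemma converges. Holomorphic maps do not increase the Kobayashi distance, so $\Psi(a_j,-s_j)$ is a Cauchy sequence in $(D,k_D)$. It converges in $\C^2$ to $(0,1)$, and $h(0,1)=1$. Thus $D$ is not complete. $\Box$

\medskip

We turn to Theorem \ref{holder}. Let $\kappa_D$ denote the Kobayashi--Royden metric. By Royden's theorem \cite{ro}, $\kappa_D$ is upper semicontinuous and $k_D$ is the infimum of the $\kappa_D$-lengths of piecewise $C^1$ curves.

Let $\varphi$ be subharmonic and $\alpha$-H\"older on $\Delta(0,2)$, and let $\mu$ be its Riesz measure, normalized so that $\log|z|$ has mass $1$. Put
$$T(z,w)=-\re w-\varphi(z),\qquad W=\{(z,w):|z|<1,\ T(z,w)>0\},$$
and let $W'$ be the part of $W$ where $|z|<1/2$ and $T<1$. Denote by $M(z,R)$ the mean value of $\varphi$ over $\partial\Delta(z,R)$, with $M(z,0)=\varphi(z)$. On $W'$ we define the envelope
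$$V(z,w)=\max_{0\leq R\leq1/4}R\,\big(-\re w-M(z,R)\big).$$
It is continuous. Since $\varphi(z)\leq M(z,R)\leq\varphi(z)+CR^\alpha$, we have
\begin{equation}\label{VT}
cT^{1+1/\alpha}\leq V\leq T/4.
\end{equation}

Fix $p=(z_0,w_0)\in W'$ and a radius $R>0$ at which the maximum is attained. Put
$$B=\Delta(z_0,R),\qquad t=-\re w_0-M(z_0,R),\qquad L=\log\frac1{V(p)}.$$
Then $V(p)=Rt$ and $0<t<1$. Hence $L>1$, and both $\log\frac1R$ and $\log\frac1t$ are at most $L$. Let $H$ be a holomorphic function on $B$ whose real part is the Poisson integral of $\varphi|_{\partial B}$.

\begin{lm}\label{metric}
There is a constant $C$, depending only on $\varphi$, such that for all $X=(X_1,X_2)\in\C^2$
$$\frac{|X_1|}R+\frac{|X_2+H'(z_0)X_1|}{t}\leq CL\,\kappa_W(p;X).$$
\end{lm}

\textit{Proof:} The left and right derivatives of $M(z_0,\cdot)$ with respect to $\log R$ are $\mu(B)$ and $\mu(\bar B)$. The maximality of $R$ therefore gives
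\begin{equation}\label{mass}
\mu(B)\leq t,\qquad\hbox{and}\qquad\mu(\bar B)\geq t\ \hbox{ if }R<1/4.
\end{equation}
On $B$ we have $\varphi=\re H-U$, where $U$ is the Green potential of $\mu|_B$. Thus
\begin{equation}\label{green}
0\leq U(z)\leq\int_B\log\frac{2R}{|z-a|}\,d\mu(a).
\end{equation}
For $z\in B$ and $\rho\leq1/2$,
$$\mu(\Delta(z,\rho))\log2\leq M(z,2\rho)-M(z,\rho)\leq C\rho^\alpha.$$
Together with (\ref{mass}) and (\ref{green}) this yields
\begin{equation}\label{Ubound}
U\leq\int_0^{1/2}\min\{t,C\rho^\alpha\}\frac{d\rho}\rho\leq CtL.
\end{equation}

Let $f=(f_1,f_2)$ be a holomorphic map from a neighbourhood of $\bar\Delta$ to $W$ with $f(0)=p$. It suffices to bound the left-hand side in the Lemma by $CL$ for $X=f'(0)$. Let $s$ be the largest number in $(0,1/16]$ such that $|f_1-z_0|\leq R/2$ on $\bar\Delta(0,s)$. Write $\langle\,\cdot\,\rangle$ for the mean value over the circle $|\zeta|=s$, and put
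$$F=-(f_2+H\circ f_1),\qquad m=\langle U\circ f_1\rangle.$$
On $\bar\Delta(0,s)$ we have $\re F=T\circ f-U\circ f_1\geq-U\circ f_1$, and $\re F(0)=t$. By the mean value property,
$$\langle T\circ f\rangle=t+m\quad\hbox{ and }\quad\langle|\re F|\rangle\leq t+2m.$$
Consequently $|F'(0)|\leq2(t+2m)/s$. Also $|f_1'(0)|\leq R/(2s)$. So it is enough to prove that
\begin{equation}\label{goal}
m\leq Ct(1+Ls)\qquad\hbox{and}\qquad1/s\leq CL.
\end{equation}
If $s=1/16$, this follows from (\ref{Ubound}). Assume that $s<1/16$. Then $\max_{|\zeta|=s}|f_1-z_0|=R/2$. In particular $f_1$ is not constant, and the Schwarz lemma gives $R\leq4s<1/4$.

For $a\in\C$ put
$$n(a)=\sum_\xi\log\frac1{\max\{s,|\xi|\}}\geq0,$$
where $\xi$ runs over the zeros of $f_1-a$ in $\Delta$, counted with multiplicities. By the Riesz decomposition of $\varphi$ and Jensen's formula, $\int n\,d\mu$ equals $\langle T\circ f\rangle$ minus the mean value of $T\circ f$ over the unit circle. Since $T\circ f>0$,
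\begin{equation}\label{jensen}
\int_{\bar B}n\,d\mu\leq t+m.
\end{equation}

Fix $a\in\bar B$. As $|f_1-a|<2$, we can write $|f_1-a|=2|\Pi|e^{-v}$ on $\Delta$, where $\Pi$ is a finite Blaschke product and $v\geq0$ is harmonic. Then
$$\langle\log|f_1-a|\rangle=\log2-n(a)-v(0).$$
On the circle $|\zeta|=s$, the factor of $\Pi$ with a zero of modulus $x$ is bounded by
$$\frac{s+x}{1+sx}\leq\max\{s,x\}^{1/2}.$$
Indeed, this is clear for $x\leq1/4$, and for $x>1/4$ it is equivalent to $s(1+\sqrt x+x)\leq\sqrt x$. Hence $\log|\Pi|\leq-n(a)/2$ on this circle.

By the maximum principle, $R/2\leq2\max_{|\zeta|=s}|f_1-a|$. So there is a point $\zeta_a$ with $|\zeta_a|=s$ and $|f_1(\zeta_a)-a|\geq R/4$. At this point
$$v(\zeta_a)\leq\log\frac8R-\frac{n(a)}2.$$
In particular $v(\zeta_a)\leq CL$, and Harnack's inequality gives $v(0)\leq v(\zeta_a)+CLs$. Therefore
$$\Big\langle\log\frac{2R}{|f_1-a|}\Big\rangle=\log R+n(a)+v(0)\leq\log8+CLs+\frac{n(a)}2.$$
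We integrate over $B$ and use (\ref{mass}), (\ref{green}) and (\ref{jensen}):
$$m\leq t(\log8+CLs)+\frac{t+m}2.$$
This proves the first part of (\ref{goal}).

For the second part we may assume that $Ls\leq1$. Then $\int_{\bar B}n\,d\mu\leq C_1t$ with an absolute constant $C_1>0$. Since $\mu(\bar B)\geq t$, there is $a\in\bar B$ with $n(a)\leq C_1$. Put $c_1=e^{-C_1}$. We may also assume that $s\leq c_1/2$. Then $f_1-a$ has no zeros in $\Delta(0,c_1)$, so $g=\log\frac{f_1-a}2$ has a holomorphic branch there. Its real part is negative, and $\re g(\zeta_a)\geq\log\frac R8\geq-CL$. By Harnack's inequality $|g'|\leq CL$ on $\bar\Delta(0,s)$. On this disc
$$|f_1'|=|f_1-a|\,|g'|\leq CLR.$$
Hence $R/2\leq CLRs$, which completes the proof of (\ref{goal}). $\Box$

\medskip

\textit{Proof of Theorem \ref{holder}:} We first stay in the above setting. If $(z,w)$ is close to $p$, then the disc $\Delta(z,R-|z-z_0|)$ lies in $B$, where $\varphi\leq\re H$. Using its radius as a competitor, we get the one-sided estimate
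$$V(z,w)\geq\big(R-|z-z_0|\big)\big(-\re(w+H(z))\big),$$
with equality at $p$. Let $\gamma$ be a $C^1$ curve in $W'$ which passes through $p$ with velocity $X$. By Lemma \ref{metric}, the lower right Dini derivative of $V\circ\gamma$ at this point is at least
$$-t|X_1|-R|X_2+H'(z_0)X_1|\geq-CLV(p)\,\kappa_W(p;X).$$
So the upper right Dini derivative of the continuous function $\log\log(1/V\circ\gamma)$ is everywhere at most $C\kappa_W(\gamma;\gamma')$. The last function is upper semicontinuous, so we can integrate. In view of (\ref{VT}), if a piecewise $C^1$ curve in $W'$ of $\kappa_W$-length $\ell$ joins $p$ to $q$, then
\begin{equation}\label{local}
\log\log\frac e{T(q)}\leq\log\log\frac e{T(p)}+C\ell+C.
\end{equation}

Now let $D$ be as in the Theorem and let $P\in\partial D$. After a linear change of coordinates $P=(0,1)$. The function $\varphi(z)=\log h(z,1)$ is subharmonic and H\"older on $\Delta(0,2)$. The map $\Psi(z,w)=(ze^w,e^w)$ is biholomorphic from $\Delta^2$ onto a neighbourhood of $P$, and $T=-\log h\circ\Psi$.

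Since $D$ is bounded, the Cauchy estimates give a neighbourhood $O_P$ of $P$ and $c>0$ such that every holomorphic map $f:\Delta\to D$ with $f(0)\in O_P$ sends $\Delta(0,c)$ into $\Psi(\Delta^2)$. Hence $\kappa_D\geq c\,\kappa_W$ on $D\cap O_P$ in the coordinates $(z,w)$. We shrink $O_P$ so that $D\cap O_P$ corresponds to a subset of $W'$. There $T/2\leq1-h\leq T$.

Cover $\partial D$ by finitely many sets $O_P$ and put $\Lambda=\log\log\frac e{1-h}$. We have $\kappa_D(p;X)\geq c|X|$. So there is $\ell_0>0$ such that every curve in $D$ of $\kappa_D$-length at most $\ell_0$ lies either in one of these sets or in a fixed compact subset of $D$. By (\ref{local}), along such a curve $\Lambda$ increases by at most a fixed constant. Cutting a curve from $0$ to $p$ into such pieces, we obtain
$$\Lambda(p)\leq C(k_D(0,p)+1).$$
In particular, balls for $k_D$ are relatively compact in $D$, and $D$ is complete. $\Box$

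\section{Example}\label{Example}

Here we prove Theorem \ref{graph}. Since $\alpha<1$, we can choose $\beta\in(\frac12,1)$ with $\alpha\beta<1-\beta$. Next we choose real numbers $b,\gamma,q$ and a positive integer $N$ such that
\begin{equation}\label{param}
1<\gamma<b,\qquad\alpha\beta b<q<1-\beta,\qquad N(b-\gamma)\geq q.
\end{equation}
Put
$$a_j=(j!)^{-b},\qquad\varepsilon_j=(j!)^{-q},\qquad R_j=j^\gamma a_j,\qquad\nu=-\cos\pi\beta\in(0,1).$$

Let $G(w)=|w|^\beta\cos(\beta\arg w)$, where $|\arg w|\leq\pi$. This function is continuous on $\C$ and harmonic off $(-\infty,0]$. Near a point of the negative half-axis it is the maximum of two harmonic branches. So $G$ is subharmonic on $\C$. We have $G(-s)=-\nu s^\beta$ for $s>0$, and off $(-\infty,0]$
\begin{equation}\label{gradG}
|\nabla G|=\beta|w|^{\beta-1},\qquad\frac{\partial G}{\partial\re w}\geq\nu\beta|w|^{\beta-1}.
\end{equation}

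For a large integer $J$ define
$$u_j(z,w)=\max\left\{\varepsilon_j\log|1-(z/a_j)^N|,\ 2^{-j}|w|^\beta-j\varepsilon_j\right\},$$
$$\Phi(z,w)=G(w)+\sum_{j\geq J}u_j(z,w).$$
On bounded sets $|u_j|\leq C\varepsilon_jj\log j+C2^{-j}$. So $\Phi$ is continuous and plurisubharmonic on $\C^2$, and $\Phi(0,0)=0$. For $0<\tau<1/2$ consider the bounded convex neighbourhood of the origin
$$Q=\left\{(z,w):|z|+|\im w|<\tau\big(1-|\re w+\tfrac12|\big)\right\}.$$
We take first $\tau$ so small and then $J$ so large that\\
i) $\Phi<0$ on $\bar Q\cap\{\re w\leq-\frac14\}$,\\
ii) $\eta:=\sum_{j\geq J}2^{-j}\leq\nu/8$,\\
iii) $\varepsilon_j\log|1-(z/a_j)^N|\leq(2^j-j)\varepsilon_j$ for $z\in\Delta$ and $j\geq J$.\\
Condition i) can be met because $G<0$ on $[-\frac32,-\frac14]$ and $\Phi-G\to0$ uniformly on $\bar Q$ as $J\to\infty$. Our example is the bounded pseudoconvex open set
$$\Omega=Q\cap\{\Phi<0\}.$$

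\medskip

\textit{The boundary.} Let $s>0$, $|y|\leq\nu s/4$ and $w'=w-s+y$. The gradient of $u_j$ with respect to $w$ has length at most $2^{-j}\beta|w|^{\beta-1}$. By (\ref{gradG}) and ii), the derivative of $\Phi(z,\cdot)$ in the direction $-s+y$ is almost everywhere at most
$$\beta|w|^{\beta-1}(-\nu s+|y|+2\eta s)\leq-\tfrac12\nu\beta s|w|^{\beta-1}.$$
Integrating along generic segments and using continuity, we see that $\Phi$ is monotone along a cone:
\begin{equation}\label{cone}
\Phi(z,w')\leq\Phi(z,w)-\tfrac12\nu\beta s\,(|w'|+2s)^{\beta-1}.
\end{equation}

Now we move $z$ inside $\Delta$. By iii), the function $u_j(\cdot,w')$ is constant on $\Delta$ if $|w'|\geq r_j:=(4^j\varepsilon_j)^{1/\beta}$. For every $w'$ it is the maximum of a constant and of
$$\psi_j(z)=\varepsilon_j\max\{\log|1-(z/a_j)^N|,\ -j\}.$$
On $\Delta$ the function $\psi_j$ has oscillation at most $C\varepsilon_je^j$ and Lipschitz constant at most $C\varepsilon_je^j/a_j$. Hence for $z,z+x\in\Delta$ and any $\sigma\in[0,1]$
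$$|\psi_j(z+x)-\psi_j(z)|\leq C\varepsilon_je^j(|x|/a_j)^\sigma.$$
We apply this with $\sigma=\alpha$ and with $\sigma=\alpha\beta$. Since only the indices with $|w'|<r_j$ matter,
\begin{align*}
(|w'|+2s)^{1-\beta}&|\Phi(z+x,w')-\Phi(z,w')|\\
&\leq\sum_j\big(r_j^{1-\beta}+(2s)^{1-\beta}\big)|\psi_j(z+x)-\psi_j(z)|\\
&\leq C\sum_j(4e)^j\left(\varepsilon_j^{1/\beta}a_j^{-\alpha}|x|^\alpha+s^{1-\beta}\varepsilon_ja_j^{-\alpha\beta}|x|^{\alpha\beta}\right)\\
&\leq C\left(|x|^\alpha+s^{1-\beta}|x|^{\alpha\beta}\right).
\end{align*}
The series converges because $q>\alpha\beta b$. Comparing with (\ref{cone}), we find $c>0$ such that
$$\Phi(z+x,w-s+y)<\Phi(z,w)$$
whenever $|z|\leq\tau$, $0<s\leq1$ and $|(x,y)|\leq cs^{1/\alpha}$.

In $\{\re w>-\frac12\}$ the set $Q$ coincides with the cone $\{|z|+|\im w|<\tau(\frac12-\re w)\}$. If $c$ is small, the same translations map the closure of this cone into the cone. Put $e_0=(0,-1)$ and let $P\in\partial\Omega$ be a point with $\re w>-\frac12$. We have shown that
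$$p+se_0+X\in\Omega$$
for $p\in\bar\Omega$ close to $P$, small $s>0$ and $|X|\leq cs^{1/\alpha}$.

In particular the cusp with vertex $P$ and axis $e_0$ lies in $\Omega$, and the opposite cusp is disjoint from $\bar\Omega$. So, near $P$, every real line parallel to $e_0$ and close to $P$ meets $\partial\Omega$ exactly once. If two such boundary points differ by $se_0+X$, where $s>0$ and $X$ is real-orthogonal to $e_0$, then $s\leq(|X|/c)^\alpha$. Thus near $P$ the set $\Omega$ is the region on one side of the graph of an $\alpha$-H\"older function.

Near the remaining boundary points $\Omega=Q$ by i), and the boundary is Lipschitz there. Finally, by (\ref{cone}), every point of $\Omega$ can be moved inside $\Omega$, in the direction $e_0$, to the convex set $Q\cap\{\re w<-\frac14\}\subset\Omega$. So $\Omega$ is connected.

\medskip

\textit{Incompleteness.} Put $S(z)=\sum_{i\geq1}\varepsilon_i\log(1+|z/a_i|^N)$. Then
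\begin{equation}\label{upper}
\begin{aligned}
\Phi(z,w)&\leq G(w)+\eta|w|^\beta+S(z),\\
\Phi(a_j,w)&\leq2|w|^\beta+S(a_j)-j\varepsilon_j\qquad\hbox{for }j\geq J.
\end{aligned}
\end{equation}
Let $j\geq2$ and $|z|\leq R_j$. The sequence $\varepsilon_ia_i^{-N}=(i!)^{Nb-q}$ grows at least geometrically. So, by (\ref{param}), the terms of $S(z)$ with $i<j$ add up to at most
$$C\varepsilon_{j-1}(R_j/a_{j-1})^N=C\varepsilon_jj^{q-N(b-\gamma)}\leq C\varepsilon_j.$$
The terms with $i\geq j$ add up to at most
$$C\varepsilon_j\sum_{i\geq j}\Big(\frac{j!}{i!}\Big)^q\Big(\log j+\log\frac{i!}{j!}\Big)\leq C\varepsilon_j\log j.$$
Thus there is a constant $A$ such that $S(z)\leq A\varepsilon_j\log j$ for $|z|\leq R_j$. Define $s_j$ and $d_j$ by
$$\nu s_j^\beta=2A\varepsilon_j\log j,\qquad d_j^\beta=j\varepsilon_j/4.$$
The numbers $a_j,s_j,R_j,d_j$ tend to $0$, and the first two sequences decrease for large $j$. By (\ref{upper}) and ii), the discs of Lemma \ref{chain} lie in $\Omega$ for large $j$. Moreover
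$$\frac{a_j}{R_j}=j^{-\gamma},\qquad\frac{s_{j-1}}{d_j}\leq C\big(j^{q-1}\log j\big)^{1/\beta}.$$
Both expressions are summable, because $\gamma>1$ and $(1-q)/\beta>1$. So $(a_j,-s_j)$ is a Cauchy sequence for $k_\Omega$. It converges to $(0,0)\notin\Omega$, and therefore $\Omega$ is not complete. $\Box$

\section{Questions}

We end with three questions which the above proofs leave open.

{\bf 1.} Exactly which moduli of continuity of the Minkowski function force a bounded pseudoconvex balanced domain in $\C^2$ to be complete? Theorems \ref{balanced} and \ref{holder} decide this only in the scale $\exp(-c(\log\frac1t)^\theta)$.

{\bf 2.} Is the double logarithm in Theorem \ref{holder} optimal?

{\bf 3.} The domain in Theorem \ref{graph} depends on $\alpha$, and the conditions (\ref{param}) with $\beta>\frac12$ become incompatible at $\alpha=1$. Can a bounded pseudoconvex domain in $\C^2$ whose boundary has modulus of continuity $t\log\frac1t$ be incomplete?

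\begin{thebibliography}{99}

\bibitem{b} T. J. Barth, \textit{The Kobayashi indicatrix at the center of a circular domain}, Proc. Amer. Math. Soc. 88 (1983), 527--530.

\bibitem{c} B.-Y. Chen, \textit{Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. 53 (2021), 1009--1015.

\bibitem{f-l} J. E. Forn\ae ss, L. Lee, \textit{Kobayashi, Carath\'eodory and Sibony metrics}, Complex Var. Elliptic Equ. 54 (2009), 293--301.

\bibitem{h} T. Harz, \textit{An answer to ``Hyperconvexity of pseudoconvex domains with continuous boundaries'' by X. Wang and C. Yang}, arXiv:2611.33755.

\bibitem{j-p1} M. Jarnicki, P. Pflug, \textit{A counterexample for Kobayashi completeness of balanced domains}, Proc. Amer. Math. Soc. 112 (1991), 973--978.

\bibitem{j-p2} M. Jarnicki, P. Pflug, \textit{Invariant Distances and Metrics in Complex Analysis}, 2nd extended edition, de Gruyter, 2013.

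\bibitem{p} S. Pli\'s, \textit{On regularization of plurisubharmonic functions near boundary points}, arXiv preprint, December 2014.

\bibitem{r} J.-P. Rosay, \textit{Un exemple d'ouvert born\'e de $\C^3$ ``taut'' mais non hyperbolique complet}, Pacific J. Math. 98 (1982), 153--156.

\bibitem{ro} H. L. Royden, \textit{Remarks on the Kobayashi metric}, in: Several Complex Variables II, Lecture Notes in Math. 185, Springer, 1971, 125--137.

\bibitem{w-y} X. Wang, C. Yang, \textit{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768.

\end{thebibliography}

\end{document}
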